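\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{parskip}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title[Local well-posedness for the Dysthe equation]{A short proof of local well-posedness for the Dysthe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grande, Kurianski and Staffilani proved that the two dimensional Dysthe equation is locally well-posed in $H^s(\R^2)$ for $s>1$. We give a short, self-contained proof of their theorem. The derivative in the nonlinearity can always be placed on $u^2$ or on $|u|^2$, and the product of two free solutions is one derivative smoother than its factors. We obtain this gain from the Plancherel theorem in one variable, after a rotation. No Strichartz estimates, maximal function estimates, dyadic decompositions or Bourgain spaces are used.
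\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The Dysthe equation \cite{Dysthe} describes the envelope of a wavetrain on deep water, to one order beyond the cubic NLS equation. It is used, among other things, in the numerical prediction of rogue waves \cite{FarSap}. In the normalization of \cite{GKS}, the initial value problem reads
\begin{equation}\label{eq:Dysthe}
\begin{cases}
\pa_t u+Lu=N(u), & (x,y)\in\R^2,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $u$ is complex-valued and
\begin{align*}
Lu&=-\frac1{16}\pa_x^3u+\frac i8\pa_x^2u+\frac12\pa_xu-\frac i4\pa_y^2u+\frac38\pa_x\pa_y^2u,\\
N(u)&=-\frac i2|u|^2u-\frac32|u|^2\pa_xu-\frac14u^2\pa_x\overline u+\frac i2\,u\,\pa_x^2|\nabla|^{-1}(|u|^2).
\end{align*}
The linear flow $W(t)=e^{-tL}$ is the Fourier multiplier with symbol $e^{-it\Phi}$, where
\[
\Phi(\xi,\mu)=\frac1{16}\xi^3-\frac38\xi\mu^2-\frac18\xi^2+\frac14\mu^2+\frac12\xi .
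\]

To solve \eqref{eq:Dysthe} by iteration, one has to recover the derivative in $N(u)$. Koch and Saut \cite{KochSaut} did so in $H^{3/2}(\R^2)$ by means of local smoothing. Grande, Kurianski and Staffilani \cite{GKS} reached $s>1$. Since each component of $\nabla\Phi$ vanishes at arbitrarily high frequencies, they divide the frequency plane into regions, and combine Strichartz estimates with smoothing and maximal function estimates adapted to each region. Mosincat, Pilod and Saut \cite{MPS} then proved local well-posedness for all $s>0$, and global well-posedness for small data in $L^2$. Their local result uses Bourgain spaces, dyadic bilinear estimates, and an $L^4$ Strichartz estimate with a gain of a quarter of a derivative.

Our aim is to show that the theorem of \cite{GKS} needs none of these tools. We start from the identities
\[
|u|^2\pa_xu=\tfrac12\,\overline u\,\pa_x(u^2),\qquad
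u^2\pa_x\overline u=u\,\pa_x(|u|^2)-\tfrac12\,\overline u\,\pa_x(u^2),
\]
which give
\begin{equation}\label{eq:structure}
N(u)=u\,A(|u|^2)-\frac58\,\overline u\,\pa_x(u^2),\qquad
A:=-\frac i2-\frac14\pa_x+\frac i2\pa_x^2|\nabla|^{-1}.
\end{equation}
Both $A$ and $\pa_x$ map $H^{s+1}$ to $H^s$, and $H^s(\R^2)$ is an algebra for $s>1$. Hence the only task is to control $u^2$ and $|u|^2$ in $L^2_tH^{s+1}$. For free solutions, and at a fixed output frequency, the phase of such a product is a quadratic polynomial. In suitable coordinates it is linear in each variable separately, so the Plancherel theorem applies directly.

Several ideas used here come from earlier work. The norm in which we iterate, and the passage from free solutions to Duhamel terms, follow Klainerman and Machedon \cite{KM}. Derivative gains for products of free waves are familiar from the Schr\"odinger and Airy equations \cite{OT,Grunrock}. The change of variables that removes the lower order terms of $L$ is taken from \cite{MPS}. It leads to the linear Novikov--Veselov equation, for which the closest results are those of Angelopoulos \cite{Angelopoulos}. His dyadic bilinear estimate, together with the $L^4$ estimate, would also yield Proposition \ref{thm:model} below. The hyperbolic form of the phase is used by Adams and Gr\"unrock \cite{AG} in the periodic setting, and its complex form by Chapouto, Correia and Ramos \cite{CCR}. What we add is a direct proof of the bilinear bound, with no case analysis of frequency interactions beyond a symmetry, and the observation that by \eqref{eq:structure} this one bound is enough.

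\subsection{Statement of results}

We prove Theorem 1.1 of \cite{GKS} in the following precise form.

\begin{thm}\label{thm:main}
The Dysthe equation \eqref{eq:Dysthe} is locally well-posed in $H^s(\R^2)$ for every $s>1$. More precisely, there is $c_s>0$ with the following property. Let $R>0$ and $T=\min\{1,c_sR^{-4}\}$. If $\norm{u_0}_{H^s}<R$, then \eqref{eq:Dysthe} has exactly one solution such that
\begin{equation}\label{eq:class}
u\in C([0,T],H^s(\R^2)),\qquad N(u)\in L^1([0,T],H^s(\R^2)).
\end{equation}
The map $u_0\mapsto u$ is Lipschitz and real analytic from this ball to $C([0,T],H^s(\R^2))$.
\end{thm}

\begin{rk}
The nonlinear estimates in \cite[Section 5]{GKS} place $N(u)$ in $L^2([0,T],H^s)$. Thus \eqref{eq:class} includes the solutions in the uniqueness class of that paper. Conversely, the linear space-time estimates used there hold for the solution built here, see Remark \ref{rk:linear}. Negative times follow from the symmetry $u\mapsto\overline u(-t,-x,-y)$.
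\end{rk}

\begin{rk}
We rely on the algebra property, so the argument does not cover the range $0<s\le1$ of \cite{MPS}. On the other hand, it applies unchanged if $A$ and $\pa_x$ in \eqref{eq:structure} are replaced by any bounded linear operators from $H^{s+1}$ to $H^s$.
\end{rk}

The dispersion enters only through the next estimate.

\begin{thm}[Bilinear smoothing effect]\label{thm:bilinear}
For $s>1$ and $f,g\in H^s(\R^2)$,
\[
\norm{W(t)f\cdot W(t)g}_{L^2([0,1],H^{s+1})}+\big\lVert W(t)f\cdot\overline{W(t)g}\big\rVert_{L^2([0,1],H^{s+1})}\lesssim\norm f_{H^s}\norm g_{H^s}.
\]
\end{thm}

\subsection{Outline}

Section \ref{sec:smoothing} contains the proof of Theorem \ref{thm:bilinear} and its extension to the inhomogeneous equation. Theorem \ref{thm:main} is deduced in Section \ref{sec:contraction}.

\subsection{Notation}

Throughout, $s>1$ is fixed, and constants implicit in $\lesssim$ depend only on $s$. We identify a frequency $(\xi,\mu)\in\R^2$ with $\zeta=\xi+i\mu\in\C$, and $d\zeta$, $d\eta$ stand for Lebesgue measure on the plane. We set $\jb\zeta=(1+|\zeta|^2)^{1/2}$ and $\norm f_{H^\sigma}=\lVert\jb\zeta^\sigma\widehat f\,\rVert_{L^2}$, where $\widehat f$ is the Fourier transform in $(x,y)$. We abbreviate $L^p([0,T],H^\sigma(\R^2))$ to $L^p_TH^\sigma$.

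\section{Smoothing effect}\label{sec:smoothing}

\subsection{An oscillatory integral}

We first work with the model symbol
\[
\omega(\zeta):=\re\zeta^3=\xi^3-3\xi\mu^2 .
\]

\begin{lem}\label{thm:oscillatory}
Let $\zeta\in\C$, suppose that $\jb\eta^sh\in L^2(\R^2)$, and set
\[
I(t)=\int_{\R^2}e^{-it[\omega(\eta)+\omega(\zeta-\eta)]}\,h(\eta)\,d\eta .
\]
Then $\norm I_{L^2([0,1])}\lesssim\jb\zeta^{-1}\norm{\jb\eta^sh}_{L^2}$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:trivial}
|I(t)|\le\norm h_{L^1}\lesssim\norm{\jb\eta^sh}_{L^2}.
\end{equation}
We may therefore assume that $\lambda:=|\zeta|\ge1$.

{\bf Step 1.} Choose $\theta\in\R$ with $\zeta e^{2i\theta}=-i\lambda$, and introduce rotated coordinates by
\[
\eta=e^{i\theta}(a+ib),\qquad \zeta/2=e^{i\theta}(p+iq).
\]
Taking real parts in $\eta^3+(\zeta-\eta)^3=\frac14\zeta^3+3\zeta(\eta-\zeta/2)^2$ gives
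\[
\omega(\eta)+\omega(\zeta-\eta)=\tfrac14\omega(\zeta)+6\lambda(a-p)(b-q).
\]
We have $p^2+q^2=\lambda^2/4$. Exchanging the roles of the two coordinates if necessary, we may assume that $|p|\ge\lambda/3$. Writing $h(a,b)$ for $h(\eta)$, we obtain
\[
|I(t)|\le\int_\R|I_a(t)|\,da,\qquad I_a(t):=\int_\R e^{-6it\lambda(a-p)b}\,h(a,b)\,db .
\]

{\bf Step 2.} The Cauchy--Schwarz inequality and the Plancherel theorem give, respectively,
\[
\sup_t|I_a(t)|^2\lesssim\int_\R\jb b^s|h(a,b)|^2\,db,\qquad
\int_\R|I_a(t)|^2\,dt=\frac{\pi}{3\lambda|a-p|}\int_\R|h(a,b)|^2\,db .
\]
Keeping the better of the two bounds, we find
\[
\norm{I_a}_{L^2([0,1])}^2\lesssim\frac1{1+\lambda|a-p|}\int_\R\jb b^s|h(a,b)|^2\,db .
\]
Now apply the Minkowski and Cauchy--Schwarz inequalities in $a$. Since $\jb a\jb b\le\jb\eta^2$,
\[
\norm I_{L^2([0,1])}^2\lesssim J\,\norm{\jb\eta^sh}_{L^2}^2,\qquad
J:=\int_\R\frac{da}{\jb a^s\,(1+\lambda|a-p|)} .
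\]

{\bf Step 3.} For every $a$, either $|a-p|\ge\lambda/6$, or else $|a-p|<\lambda/6$ and $|a|\ge\lambda/6$. As $s>1$, it follows that
\[
J\lesssim\lambda^{-2}\int_\R\frac{da}{\jb a^s}+\lambda^{-s}\int_0^{\lambda}\frac{dr}{1+\lambda r}
\lesssim\lambda^{-2}+\lambda^{-s-1}\log(1+\lambda^2)\lesssim\lambda^{-2}.\qedhere
\]
\end{proof}

\subsection{Free solutions}

Let $S(t)$ be the Fourier multiplier with symbol $e^{-it\omega}$.

\begin{prop}\label{thm:model}
For $f,g\in H^s(\R^2)$,
\[
\norm{S(t)f\cdot S(t)g}_{L^2([0,1],H^{s+1})}\lesssim\norm f_{H^s}\norm g_{H^s}.
\]
\end{prop}

\begin{proof}
Up to a constant, the Fourier transform of the product at $\zeta$ equals
\[
\int_{\R^2}e^{-it[\omega(\eta)+\omega(\zeta-\eta)]}\,\widehat f(\eta)\,\widehat g(\zeta-\eta)\,d\eta .
\]
The substitution $\eta\mapsto\zeta-\eta$ preserves the phase and exchanges $f$ and $g$. It is thus enough to bound the part $I(t,\zeta)$ of this integral where $|\eta|\le|\zeta-\eta|$. There we have $\jb\zeta\le2\jb{\zeta-\eta}$, so Lemma \ref{thm:oscillatory} yields
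\[
\jb\zeta^{2s+2}\int_0^1|I(t,\zeta)|^2\,dt\lesssim\int_{\R^2}\jb\eta^{2s}|\widehat f(\eta)|^2\,\jb{\zeta-\eta}^{2s}|\widehat g(\zeta-\eta)|^2\,d\eta .
\]
Integration in $\zeta$ completes the proof.
\end{proof}

The same computation at $t=0$, with \eqref{eq:trivial} in place of the lemma, is the usual proof of the algebra property
\begin{equation}\label{eq:algebra}
\norm{fg}_{H^s}\lesssim\norm f_{H^s}\norm g_{H^s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bilinear}]
Expanding both sides, one checks that
\[
\Phi\big(\xi+\tfrac23,\mu\big)=\tfrac1{16}\,\omega\big(\xi+i\sqrt2\,\mu\big)+\tfrac5{12}\,\xi+\tfrac8{27}.
\]
With $f^\flat(x,y):=e^{-2ix/3}f(x,\sqrt2\,y)$, this says that
\[
W(t)f(x,y)=e^{i(2x/3-8t/27)}\,\big[S(\tfrac t{16})f^\flat\big]\big(x-\tfrac{5t}{12},\tfrac y{\sqrt2}\big).
\]
Moreover $\overline{S(t)g}=S(t)\overline g$, because $\omega$ is real and odd. Hence the two products in the theorem are obtained from
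\[
S(\tfrac t{16})f^\flat\cdot S(\tfrac t{16})g^\flat\qquad\text{and}\qquad S(\tfrac t{16})f^\flat\cdot S(\tfrac t{16})\overline{g^\flat}
\]
by a translation, a fixed dilation in $y$ and, for the first one, multiplication by $e^{2i(2x/3-8t/27)}$. These operations are bounded on $H^{s+1}$ uniformly in $t$, and $f\mapsto f^\flat$ is bounded on $H^s$. The theorem now follows from Proposition \ref{thm:model}.
\end{proof}

\subsection{The Duhamel term}

For $0<T\le1$, let $X^s_T$ be the space of all functions on $[0,T]$ of the form
\begin{equation}\label{eq:X}
u(t)=W(t)f+\int_0^tW(t-t')F(t')\,dt',\qquad f\in H^s,\quad F\in L^1_TH^s,
\end{equation}
with the norm
\[
\Lambda_T(u):=\norm f_{H^s}+\norm F_{L^1_TH^s}.
\]
Here $f=u(0)$ and $F=(\pa_t+L)u$ are determined by $u$. So $X^s_T$ is isometric to $H^s\times L^1_TH^s$, and is a Banach space. Since $W(t)$ is a strongly continuous unitary group on $H^s$, we have $X^s_T\subset C([0,T],H^s)$ and $\norm u_{L^\infty_TH^s}\le\Lambda_T(u)$.

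\begin{cor}\label{thm:Duhamel}
For $0<T\le1$ and $u,v\in X^s_T$,
\[
\norm{uv}_{L^2_TH^{s+1}}+\norm{u\overline v}_{L^2_TH^{s+1}}\lesssim\Lambda_T(u)\,\Lambda_T(v).
\]
\end{cor}

\begin{proof}
Formula \eqref{eq:X} expresses $u$ as a superposition of truncated free solutions:
\begin{equation}\label{eq:superposition}
u(t)=W(t)f+\int_0^T\mathbf 1_{\{t>t'\}}\,W(t)\big[W(-t')F(t')\big]\,dt'.
\end{equation}
Suppose that $w\in C([0,T],H^s)$ and $K\ge0$ satisfy
\begin{equation}\label{eq:admissible}
\norm{W(t)\phi\cdot w}_{L^2_TH^{s+1}}\le K\norm\phi_{H^s}\quad\text{for all }\phi\in H^s.
\end{equation}
Then \eqref{eq:superposition} and the Minkowski inequality give $\norm{uw}_{L^2_TH^{s+1}}\le K\Lambda_T(u)$ for all $u\in X^s_T$.

We use this twice. By Theorem \ref{thm:bilinear}, \eqref{eq:admissible} holds for $w=W(t)g$ and for $w=\overline{W(t)g}$, with $K\lesssim\norm g_{H^s}$. Conjugation preserves Sobolev norms, so
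\[
\norm{W(t)g\cdot v}_{L^2_TH^{s+1}}+\norm{W(t)g\cdot\overline v}_{L^2_TH^{s+1}}\lesssim\Lambda_T(v)\norm g_{H^s}.
\]
This is \eqref{eq:admissible} for $w=v$ and for $w=\overline v$, with $K\lesssim\Lambda_T(v)$, and the claim follows.
\end{proof}

\begin{rk}\label{rk:linear}
Let $P$ be a Fourier multiplier in $(x,y)$ and let $Y$ be a mixed Lebesgue space on $[0,T]\times\R^2$. By \eqref{eq:superposition}, any bound $\norm{PW(t)f}_Y\le C\norm f_{H^s}$ implies $\norm{Pu}_Y\le C\Lambda_T(u)$ on $X^s_T$. In particular, Strichartz, smoothing and maximal function estimates for $W(t)$ pass to the solutions of Theorem \ref{thm:main}.
\end{rk}

\section{Contraction mapping argument}\label{sec:contraction}

We now prove Theorem \ref{thm:main}. Functions in $H^s$ belong to $H^1\cap L^\infty$, so \eqref{eq:structure} is valid for them and $N$ is continuous from $H^s$ to $L^2$. Consequently, $u\in C([0,T],H^s)$ solves \eqref{eq:Dysthe} in the sense of distributions if and only if it equals
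\[
\Psi_{u_0}(u)(t):=W(t)u_0+\int_0^tW(t-t')N(u(t'))\,dt'.
\]
The solutions satisfying \eqref{eq:class} are therefore exactly the fixed points of $\Psi_{u_0}$ in $X^s_T$.

{\bf Step 1: the nonlinear estimate.} By \eqref{eq:structure}, $N(u)=M(u,u,u)$ for the real trilinear map
\[
M(u_1,u_2,u_3):=u_1\,A(u_2\overline{u_3})-\tfrac58\,\overline{u_1}\,\pa_x(u_2u_3).
\]
The symbols of $A$ and $\pa_x$ are bounded by a multiple of $\jb\zeta$. The H\"older inequality in time and \eqref{eq:algebra} then give
\[
\norm{M(u_1,u_2,u_3)}_{L^1_TH^s}\lesssim T^{1/2}\norm{u_1}_{L^\infty_TH^s}\Big(\norm{u_2\overline{u_3}}_{L^2_TH^{s+1}}+\norm{u_2u_3}_{L^2_TH^{s+1}}\Big).
\]
By Corollary \ref{thm:Duhamel}, there is $C_0=C_0(s)$ such that for all $T\le1$,
\[
\norm{M(u_1,u_2,u_3)}_{L^1_TH^s}\le C_0T^{1/2}\Lambda_T(u_1)\Lambda_T(u_2)\Lambda_T(u_3).
\]
Thus $\Psi_{u_0}$ maps $X^s_T$ to itself, and whenever $\Lambda_T(u),\Lambda_T(v)\le K$ we have
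\begin{align}
\Lambda_T(\Psi_{u_0}(u))&\le\norm{u_0}_{H^s}+C_0T^{1/2}K^3,\label{eq:self}\\
\Lambda_T(\Psi_{u_0}(u)-\Psi_{v_0}(v))&\le\norm{u_0-v_0}_{H^s}+3C_0T^{1/2}K^2\Lambda_T(u-v).\label{eq:difference}
\end{align}

{\bf Step 2: existence and dependence on the data.} Take $K=2R$ and $T=\min\{1,(24C_0R^2)^{-2}\}$, so that $3C_0T^{1/2}K^2\le\frac12$. If $\norm{u_0}_{H^s}<R$, then \eqref{eq:self} and \eqref{eq:difference} show that $\Psi_{u_0}$ is a contraction of the closed ball of radius $2R$ in $X^s_T$. Its fixed point $u$ is the desired solution. If $v$ is the fixed point for another datum with $\norm{v_0}_{H^s}<R$, then \eqref{eq:difference} gives
\[
\norm{u-v}_{L^\infty_TH^s}\le\Lambda_T(u-v)\le2\norm{u_0-v_0}_{H^s}.
\]
Furthermore, $(u_0,u)\mapsto\Psi_{u_0}(u)$ is a continuous polynomial map between real Banach spaces, and its derivative in $u$ has norm at most $\frac12$ on this ball. The implicit function theorem shows that $u$ is a real analytic function of $u_0$.

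{\bf Step 3: uniqueness.} Let $u,v\in X^s_T$ be any two solutions with the same datum, and now let $K=\max\{\Lambda_T(u),\Lambda_T(v)\}$. Suppose that $u(t_0)=v(t_0)$ and $t_0+\delta\le T$. By \eqref{eq:X}, the functions $u(t_0+\cdot)$ and $v(t_0+\cdot)$ are solutions in $X^s_\delta$ of norm at most $K$. If $3C_0\delta^{1/2}K^2<1$, then \eqref{eq:difference} forces them to agree on $[0,\delta]$. This condition on $\delta$ does not depend on $t_0$, so finitely many steps give $u=v$ on $[0,T]$. \qed

\begin{thebibliography}{99}

\bibitem{AG}
J.~Adams and A.~Gr\"unrock, \emph{Low regularity local well-posedness for the zero energy Novikov--Veselov equation}, arXiv:2111.04575.

\bibitem{Angelopoulos}
Y.~Angelopoulos, \emph{Well-posedness and ill-posedness results for the Novikov--Veselov equation}, arXiv:1307.4110.

\bibitem{CCR}
A.~Chapouto, S.~Correia, and J.~P. Ramos, \emph{Local well-posedness for the Novikov--Veselov equation at subcritical regularity}, arXiv:2611.18046.

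\bibitem{Dysthe}
K.~B. Dysthe, \emph{Note on a modification to the nonlinear Schr\"odinger equation for application to deep water waves}, Proc. R. Soc. Lond. A \textbf{369} (1979), 105--114.

\bibitem{FarSap}
M.~Farazmand and T.~Sapsis, \emph{Reduced-order prediction of rogue waves in two-dimensional deep-water waves}, J. Comput. Phys. \textbf{340} (2017), 418--434.

\bibitem{GKS}
R.~Grande, K.~M. Kurianski, and G.~Staffilani, \emph{On the nonlinear Dysthe equation}, Nonlinear Anal. \textbf{207} (2021), arXiv:2006.13392.

\bibitem{Grunrock}
A.~Gr\"unrock, \emph{A bilinear Airy-estimate with application to gKdV-3}, Differential Integral Equations \textbf{18} (2005), 1333--1339.

\bibitem{KM}
S.~Klainerman and M.~Machedon, \emph{Space-time estimates for null forms and the local existence theorem}, Comm. Pure Appl. Math. \textbf{46} (1993), 1221--1268.

\bibitem{KochSaut}
H.~Koch and J.-C. Saut, \emph{Local smoothing and local solvability for third order dispersive equations}, SIAM J. Math. Anal. \textbf{38} (2007), 1528--1541.

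\bibitem{MPS}
R.~Mosincat, D.~Pilod, and J.-C. Saut, \emph{Global well-posedness and scattering for the Dysthe equation in $L^2(\R^2)$}, J. Math. Pures Appl. \textbf{149} (2021), arXiv:2007.01613.

\bibitem{OT}
T.~Ozawa and Y.~Tsutsumi, \emph{Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations}, Differential Integral Equations \textbf{11} (1998), 201--222.

\end{thebibliography}

\end{document}
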